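\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\entropy}{\mathcal{H}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\Large\bfseries An elementary proof of the dichotomy and the entropy
bound for purely discontinuous Girsanov transforms of a stable process}
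\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Schilling and Vondra\v{c}ek proved that the laws of a transient isotropic
stable L\'evy process and of its purely discontinuous Girsanov transform are
either singular or equivalent, and that under a Fuchsian condition equivalence
implies bounded relative entropy. We obtain the entropy bound from one
application of the strong Markov property, and the dichotomy from time reversal
and the Cauchy--Schwarz inequality. No Harnack inequality, Martin boundary or
kernel estimate for the transformed process is needed. Short proofs of their
general criterion and of their counterexample are included.
\end{abstract}

\section{Introduction}\label{sec-1}

Several questions on the long-time behaviour of a Markov process come down to
deciding whether an additive functional $A$ is finite at infinity. This
determines whether the time change by the inverse of $A$ explodes, and a
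condition of the same kind tells whether a Girsanov density survives on an
infinite time horizon. As $\E_xA_\infty$ is a Green potential and can often be
computed, one would like to know when $A_\infty<\infty$ a.s.\ forces
$\E_xA_\infty<\infty$. For integral functionals this has been studied in
\cite{Ba,KS,BDK}. In general it is true only after one discards a set which the
process can avoid.

Ben-Ari and Pinsky \cite{BP} considered two uniformly elliptic diffusions with
the same diffusion matrix and with drifts of order $1/(1+|x|)$, the so-called
Fuchsian case. They showed that the two laws are either singular, or equivalent
with relative entropies bounded in the starting point. Schilling and
Vondra\v{c}ek \cite{SV} found the counterpart for stable processes, and
Vondra\v{c}ek and Wagner \cite{VW} extended it to a class of subordinate
Brownian motions. Our aim is a simpler proof of the results of \cite{SV}.

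The setting is that of \cite{SV}. Let $X=(X_t,\MM,\MM_t,\Pp_x)$ be a
conservative right Markov process in $\R^d$, symmetric for Lebesgue measure and
realized on the space of c\`adl\`ag paths, with $\MM=\sigma(\bigcup_t\MM_t)$.
Functions on $\R^d\times\R^d$ will always be measurable and zero on the
diagonal. For such a function we write
\[
  A_t(f):=\sum_{0<s\le t}f(X_{s-},X_s),\qquad
  f_\epsilon(x,y):=f(x,y)\I_{\{|x-y|>\epsilon\}}.
\]
A bounded symmetric function $F$ belongs to $I_2(X)$ if $Q_t:=A_t(F^2)$ has
finite $\Pp_x$-expectation for all $x\in\R^d$ and $t<\infty$. As
$\epsilon\to0$, the compensated sums $A_t(F_\epsilon)$ then converge in
$L^2(\Pp_x)$ to a martingale $M_t$ with $\Delta M_t=F(X_{t-},X_t)$ and $[M]=Q$.
If $\inf F>-1$, the stochastic exponential
\begin{equation}\label{e:L}
  L_t:=\EE(M)_t=\exp\big(M_t-A_t(F-\log(1+F))\big)
\end{equation}
is strictly positive. The \emph{purely discontinuous Girsanov transform} of $X$,
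see \cite{CS,S}, is the strong Markov family $(\tP_x)$ on $\MM$ defined by
\begin{equation}\label{e:def}
  d\tP_x=L_t\,d\Pp_x\quad\text{on }\MM_t,\qquad t\ge0.
\end{equation}
As in \cite{SV}, this family is part of the setting; the case $t=0$ of
\eqref{e:def} shows that each $\tP_x$ has mass one. We use nothing about it
except \eqref{e:def} and the strong Markov property. The relative entropy
$\entropy(\nu;\mu)$ equals $\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and
$+\infty$ otherwise.

We prove all three main results of \cite{SV}. The first is a general criterion.

\begin{thm}\label{t:1}
Let $X$ be as above, $F\in I_2(X)$, $\inf F>-1$ and $x\in\R^d$.
\begin{enumerate}
\item[\upshape(a)] $\tP_x\perp\Pp_x\iff\Pp_x(Q_\infty=\infty)=1
  \iff\tP_x(Q_\infty=\infty)=1$.
\item[\upshape(b)] $\tP_x\ll\Pp_x\iff\tP_x(Q_\infty<\infty)=1$, and\/
  $\Pp_x\ll\tP_x\iff\Pp_x(Q_\infty<\infty)=1$.
\item[\upshape(c)] The relative entropies are
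  \begin{align*}
    \entropy(\tP_x;\Pp_x)&=\tE_xA_\infty\Big(\log(1+F)-\frac{F}{1+F}\Big),\\
    \entropy(\Pp_x;\tP_x)&=\E_xA_\infty\big(F-\log(1+F)\big).
  \end{align*}
  The first is finite exactly when $\tE_xQ_\infty<\infty$, the second exactly
  when $\E_xQ_\infty<\infty$.
\end{enumerate}
\end{thm}

The central result concerns stable processes. In \cite{SV}, part (b) carries the
additional hypothesis $F\ge0$, which we do not need.

\begin{thm}\label{t:2}
Suppose that $X$ is the isotropic $\alpha$-stable L\'evy process in $\R^d$ with
$0<\alpha<2\wedge d$, and that $F\in I_2(X)$, $\inf F>-1$ and $x\in\R^d$.
\begin{enumerate}
\item[\upshape(a)] The measures $\tP_x$ and $\Pp_x$ are either singular or
  equivalent.
\item[\upshape(b)] If they are equivalent, and if for some $C>0$ and
  $\beta>\alpha/2$
  \begin{equation}\label{e:fuchs}
    |F(y,z)|\le C\,\frac{|y-z|^\beta}{1+|y|^\beta+|z|^\beta},
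    \qquad y,z\in\R^d,
  \end{equation}
  then $\sup_{y\in\R^d}\entropy(\Pp_y;\tP_y)<\infty$.
\end{enumerate}
\end{thm}

The third result shows that part (b) fails if $F$ decays too slowly.

\begin{thm}\label{t:3}
Let $X$ be as in Theorem~\ref{t:2} and $0<\gamma<\alpha/2<\beta$. One can find
$F\in I_2(X)$ with
\begin{equation}\label{e:slow}
  0\le F(y,z)\le\frac12\,\frac{|y-z|^\beta}{1+|y|^\gamma+|z|^\gamma}
\end{equation}
for which $\Pp_x\ll\tP_x$ and $\entropy(\Pp_x;\tP_x)=\infty$ at every
$x\in\R^d$.
\end{thm}

The simplification lies in Theorem~\ref{t:2}. In \cite{SV}, and likewise in
\cite{VW}, part (b) rests on a Harnack inequality for non-local Feynman--Kac
perturbations. That inequality requires sharp estimates for the Green function
of a ball, a 3G-type inequality and conditioned processes, and \cite{SV}
combines it with a theorem on unavoidable unions of annuli. Here all of this is
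replaced by Proposition~\ref{p:mean}, whose proof splits one integral and uses
one stopping time. Part (a) is deduced in \cite{SV} from Martin boundary theory
and two-sided Green function estimates for the transform, which come from the
heat kernel estimates of \cite{S}. We count large jumps instead, and the only
estimate needed for the transform, Proposition~\ref{p:div}, is proved directly.

Several of the devices are borrowed. Restarting the process when an additive
functional passes a level is the idea behind Khas'minskii-type estimates; for
perpetual integrals it is used in \cite{Ba,KS}. Proposition~\ref{p:div} says
that a certain time change is conservative, and belongs with the volume growth
criteria of \cite{MU,GHM}. Its proof is an exponential form of the
forward--backward martingale method of Lyons and Zheng \cite{LZ} and Takeda
\cite{T}. Entering a set of large volume by a single jump is a standard device
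for non-local operators, see \cite{BL}. For the other two theorems we only
shorten known arguments. Theorem~\ref{t:1} is a criterion of the type found in
\cite{KLS}, and both the use of $\EE(M/2)$ in its proof and the balls in the
proof of Theorem~\ref{t:3} are taken from \cite{SV}.

Section~\ref{sec-2} proves Theorem~\ref{t:1}. Sections~\ref{sec-3} and
\ref{sec-4} contain the two propositions just mentioned, and
Section~\ref{sec-5} completes the proofs of Theorems~\ref{t:2} and \ref{t:3}.
Basic stochastic calculus is used as in \cite{JS}. The letters $c,C$ denote
positive constants whose values may change.

\section{Purely discontinuous Girsanov transforms:\\
Lebesgue decomposition and entropy}\label{sec-2}

Let $X$ and $F$ be as in Theorem~\ref{t:1}, and put
\[
  \Lambda:=\{Q_\infty=\infty\}.
\]
In this section $x$ is fixed and omitted. The filtration is the right-continuous
natural one, augmented only by sets which are null for both $\Pp$ and $\tP$. The
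two measures are equivalent on each $\MM_t$, so $Q_t<\infty$ for all finite $t$,
a.s.\ for both.

We need two general facts. First, $L_\infty:=\limsup_nL_n$ is finite $\Pp$-a.s.,
and
\begin{equation}\label{e:leb}
  \tP(B)=\E[L_\infty\I_B]+\tP(B\cap\{L_\infty=\infty\}),\qquad B\in\MM,
\end{equation}
see \cite[Section 4.3]{D}. Second, if two probability measures are restricted to
an increasing sequence of $\sigma$-fields, the relative entropies converge to
the relative entropy, finite or not, on the $\sigma$-field generated by the
sequence, see \cite[Theorem 21]{EH}.

On compact subsets of $(-1,\infty)$, each of the functions
\[
  \psi(a):=a-\log(1+a),\quad
  \widetilde\psi(a):=\log(1+a)-\frac a{1+a},\quad
  \chi(a):=\log\frac{(1+a/2)^2}{1+a}
\]
lies between $ca^2$ and $Ca^2$. Hence $A(\psi(F))$, $A(\widetilde\psi(F))$ and
$A(\chi(F))$ lie between $cQ$ and $CQ$.

Set $\tM:=M-A(F^2/(1+F))$. Its jumps are given by $F/(1+F)$, so $[\tM]\le CQ$.
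Integration by parts gives $d(L\tM)=L_-\,dM+\tM_-\,dL$. Thus $L\tM$ is a local
$\Pp$-martingale, and $\tM$ is a local $\tP$-martingale. By \eqref{e:L},
\begin{equation}\label{e:log}
  \log L=M-A(\psi(F))=\tM+A(\widetilde\psi(F)).
\end{equation}
Let $T_n:=\inf\{t:Q_t>n\}$. Then $Q_{T_n}\le n+\|F\|_\infty^2$, so $M$ and $\tM$
stopped at $T_n$ are $L^2$-bounded martingales under $\Pp$ and $\tP$,
respectively.

\begin{prop}\label{p:leb}
The restrictions of $\Pp$ and $\tP$ to $\Lambda^c$ are equivalent, and their
restrictions to $\Lambda$ are singular.
\end{prop}

\begin{proof}
On $\Lambda^c=\bigcup_n\{T_n=\infty\}$, the two formulas in \eqref{e:log} show
that $\log L_t$ has a finite limit both $\Pp$-a.s.\ and $\tP$-a.s. By
\eqref{e:leb}, $\tP$ has the strictly positive density $L_\infty$ on
$\Lambda^c$.

Next, $L=\EE(M/2)^2\exp(-A(\chi(F)))$, and the positive supermartingale
$\EE(M/2)$ has a finite limit $\Pp$-a.s. Hence $L_\infty=0$ $\Pp$-a.s.\ on
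$\Lambda$. By \eqref{e:leb}, the restriction of $\tP$ to $\Lambda$ is carried by
the $\Pp$-null set $\{L_\infty=\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Parts (a) and (b) can be read off from Proposition~\ref{p:leb}. For (c), let
$S_n:=T_n\wedge n$. On $\MM_{S_n}$ we have $d\tP=L_{S_n}\,d\Pp$, so by
\eqref{e:log} the two relative entropies on this $\sigma$-field are
\[
  \tE\log L_{S_n}=\tE A_{S_n}(\widetilde\psi(F))
  \qquad\text{and}\qquad
  -\E\log L_{S_n}=\E A_{S_n}(\psi(F)).
\]
Since $S_n\uparrow\infty$ a.s.\ for both measures, the $\MM_{S_n}$ generate
$\MM$ up to common null sets. Letting $n\to\infty$ gives the two formulas, and
comparison with $Q_\infty$ gives the conditions for finiteness.
\end{proof}

\section{Additive functionals with finite expectation}\label{sec-3}

From now on $X$ is the isotropic $\alpha$-stable process, $0<\alpha<2\wedge d$.
We recall its basic properties, see \cite{Be,Sa}. The increment $X_t-X_0$ has
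density $p_t(y)=t^{-d/\alpha}p_1(t^{-1/\alpha}y)$, where $p_1$ is continuous and
strictly positive. The Green function is
$G(y):=\int_0^\infty p_t(y)\,dt=c|y|^{\alpha-d}$, and $|X_t|\to\infty$ a.s. The
compensator of $A(f)$ is
\[
  \hA_t(f):=\int_0^tNf(X_s)\,ds,\qquad\text{where}\quad
  Nf(y):=c_{d,\alpha}\int_{\R^d}\frac{f(y,z)}{|y-z|^{d+\alpha}}\,dz.
\]
In particular, for $f\ge0$,
\begin{equation}\label{e:green}
  \E_xA_\infty(f)=\int_{\R^d}G(x-y)\,Nf(y)\,dy.
\end{equation}
Put $\jb y:=(1+|y|^2)^{1/2}$ and $V(y):=\jb y^{-\alpha}$. If $b>\alpha$, the
substitution $z=y+\jb y w$ shows that
\begin{equation}\label{e:scale}
  0\le f(y,z)\le C\Big(1\wedge\frac{|y-z|}{\jb y}\Big)^{b}\ \text{ for all }y,z
  \quad\Longrightarrow\quad Nf\le C'V.
\end{equation}

\begin{prop}\label{p:mean}
Let $f\ge0$ be bounded, with $Nf\le CV$. If $A_\infty(f)<\infty$
$\Pp_{x_0}$-a.s.\ for one point $x_0$, then
$\sup_{x\in\R^d}\E_xA_\infty(f)<\infty$.
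\end{prop}

\begin{proof}
A translation changes only the constant $C$, so let $x_0=0$. Put
$f^n(y,z):=\I_{\{|y|\le n\}}f(y,z)$ and $u_n(x):=\E_xA_\infty(f^n)$. This is
finite by \eqref{e:green}.

Split the integral \eqref{e:green} for $u_n(x)$ in two. Where $|y|\le2|x-y|$, we
have $G(x-y)\le2^dG(y)$, so this part is at most $2^du_n(0)$. Where
$|y|>2|x-y|$, we have $|x-y|<|x|<2|y|$, so this part is at most
$C|x|^{-\alpha}\int_{|w|<|x|}|w|^{\alpha-d}\,dw$, a constant $C_1$ independent
of $x$ and $n$. Thus
\begin{equation}\label{e:compare}
  u_n(x)\le2^du_n(0)+C_1,\qquad x\in\R^d.
\end{equation}
Choose $a>0$ so large that $T:=\inf\{t:A_t(f)>a\}$ satisfies
$\Pp_0(T<\infty)\le2^{-d-1}$. By the strong Markov property and
\eqref{e:compare},
\[
  u_n(0)=\E_0A_T(f^n)+\E_0\big[u_n(X_T);\,T<\infty\big]
  \le a+\|f\|_\infty+\tfrac12u_n(0)+C_1.
\]
Hence $u_n(0)\le2(a+\|f\|_\infty+C_1)$. Insert this in \eqref{e:compare} and let
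$n\to\infty$.
\end{proof}

\section{The transformed stable process}\label{sec-4}

Let $F\in I_2(X)$ with $\inf F>-1$; no decay of $F$ is assumed. We first record
the conditional Borel--Cantelli lemma for the jumps of the transform.

\begin{lemma}\label{l:bc}
If $f\ge0$ and both $f$ and $Nf$ are bounded, then
$\{A_\infty(f)<\infty\}=\{\hA_\infty(f)<\infty\}$ $\tP_x$-a.s.\ for every $x$.
\end{lemma}

\begin{proof}
We have $L_s=L_{s-}(1+F(X_{s-},X_s))$. For a bounded stopping time $T$,
\eqref{e:def} and the compensation formula therefore give
\[
  \tE_xA_T(f)=\E_x\int_0^TL_s\,dA_s(f)
  =\E_x\int_0^TL_{s-}\,d\hA_s\big((1+F)f\big)=\tE_x\hA_T\big((1+F)f\big).
\]
By monotone convergence, $c\,\tE_x\hA_T(f)\le\tE_xA_T(f)\le C\,\tE_x\hA_T(f)$
for every stopping time $T$. Pick one of the two functionals and let $T$ be the
first time it exceeds $n$. At time $T$ it is at most $n+\|f\|_\infty$, so the
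other functional is a.s.\ finite on $\{T=\infty\}$. Let $n\to\infty$.
\end{proof}

The next result says that the transform cannot escape to infinity too fast. As
$F$ is merely measurable, we have no bound on the drift that it creates. Time
reversal makes this drift cancel.

\begin{prop}\label{p:div}
Let $J_t:=\int_0^tV(X_s)\,ds$. Then $J_\infty=\infty$ $\tP_x$-a.s.\ for every
$x\in\R^d$.
\end{prop}

\begin{proof}
Put $\rho(y):=(d+\alpha)\log\jb y$ and $D(y,z):=\rho(z)-\rho(y)$. Since
$|\nabla\rho(y)|\le C/\jb y$, we have $|D(y,z)|\le C|y-z|/\jb y$ whenever
$|y-z|\le\jb y/2$. So \eqref{e:scale} applies with $b=2$ and gives
\begin{equation}\label{e:D}
  N(1\wedge D^2)\le CV.
\end{equation}

\smallskip\noindent\emph{Step 1: time reversal.}
Fix $t,\epsilon>0$. If $k$ is bounded and $k=k_\epsilon$, then
\[
  Z(k):=\exp\big(A_t(k)-\hA_t(e^k-1)\big)
\]
is the stochastic exponential, at time $t$, of the martingale
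$A(e^k-1)-\hA(e^k-1)$. Hence $\E_xZ(k)\le1$. We use this for $k=\ell\pm g$,
where
\[
  \ell:=\log(1+F_\epsilon)\ \text{ is symmetric},\qquad
  g:=D_\epsilon\I_{\{|D|\le1\}}\ \text{ is antisymmetric}.
\]
Let $r$ map the path $(X_s)_{s\le t}$ to $(X_{(t-s)-})_{s\le t}$, with
$X_{0-}:=X_0$. Because $X$ is a symmetric L\'evy process, $r$ preserves the
measure $\int\Pp_x\,dx$; this is the duality lemma, see
\cite[Section II.1]{Be}. Almost everywhere, $r$ exchanges $X_0$ and $X_t$,
changes the sign of $A_t(g)$, and fixes $A_t(\ell)$ and every $\hA_t(\cdot)$.
Therefore
\begin{align*}
  \sqrt{Z(\ell+g)\cdot\big(Z(\ell-g)\circ r\big)}
  &=Z(\ell)\exp\Big(A_t(g)-\hA_t\big(e^\ell(\cosh g-1)\big)\Big)\\
  &\ge Z(\ell)\exp\big(A_t(g)-\kappa J_t\big).
\end{align*}
Here we used $\cosh g-1\le1\wedge D^2$ and \eqref{e:D}, and $\kappa>0$ depends
on neither $t$ nor $\epsilon$. Multiply by $\phi(X_0)\phi(X_t)$, where
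$\phi(y):=\jb y^{-d}$, and integrate. Since
$\int\E_x[\phi(X_0)^2Z(\ell\pm g)]\,dx\le\|\phi\|_2^2<\infty$, the
Cauchy--Schwarz inequality and the invariance under $r$ yield
\begin{equation}\label{e:cs}
  \int_{\R^d}\phi(x)\,
  \E_x\big[Z(\ell)\,\phi(X_t)\,e^{A_t(g)-\kappa J_t}\big]\,dx\le\|\phi\|_2^2.
\end{equation}

\smallskip\noindent\emph{Step 2: the limit $\epsilon\to0$.}
For every $x$ we have, in $\Pp_x$-probability,
\[
  Z(\ell)\to L_t\qquad\text{and}\qquad
  A_t(D_\epsilon)\to\rho(X_t)-\rho(X_0).
\]
The first limit follows from the definition of $M$ and \eqref{e:L}. For the
second, let $Y$ be $X-X_0$ with the jumps larger than $\epsilon$ removed. By
symmetry $Y$ is a martingale, and
$\E_x\sum_{s\le t}|\Delta Y_s|^2=ct\epsilon^{2-\alpha}$. The first and second
derivatives of $\rho$ are bounded, so It\^o's formula gives
\[
  \big|\rho(X_t)-\rho(X_0)-A_t(D_\epsilon)\big|
  \le\Big|\int_0^t\nabla\rho(X_{s-})\cdot dY_s\Big|
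  +C\sum_{s\le t}|\Delta Y_s|^2,
\]
and the right-hand side tends to zero in $L^1(\Pp_x)$.

Put $K_t:=A_t(|D|\I_{\{|D|>1\}})$, so that $A_t(g)\ge A_t(D_\epsilon)-K_t$, and
note that $\phi e^\rho=1/V$. Apply Fatou's lemma in \eqref{e:cs}, pass to
$\tP_x$ by \eqref{e:def}, and then increase $K_t,J_t$ to $K_\infty,J_\infty$.
With $W:=e^{-K_\infty-\kappa J_\infty}$ we get
\begin{equation}\label{e:moment}
  \int_{\R^d}\phi(x)e^{-\rho(x)}\,\tE_x\Big[\frac{W}{V(X_t)}\Big]\,dx
  \le\|\phi\|_2^2\qquad\text{for all }t>0.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
On $\{J_\infty<\infty\}$, Lemma~\ref{l:bc} and \eqref{e:D} show that
$\tP_x$-a.s.\ only finitely many jumps have $|D|>1$, and so $W>0$. On the same
event the Cauchy--Schwarz inequality gives
\[
  \frac1n\int_0^n\frac{dt}{V(X_t)}\ge\frac n{J_\infty}\to\infty.
\]
Averaging \eqref{e:moment} over $t\in(0,n)$ and letting $n\to\infty$, we find
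that $\tP_x(J_\infty<\infty)=0$ for Lebesgue almost every $x$. For arbitrary
$x$, the $\tP_x$-law of $X_1$ is absolutely continuous by \eqref{e:def}, and the
Markov property at time $1$ finishes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{t:2} and \ref{t:3}}\label{sec-5}

\begin{proof}[Proof of Theorem~\ref{t:2}]
(a) Put $u(y):=\Pp_y(\Lambda)$ and $v(y):=\tP_y(\Lambda)$. Since $Q$ is finite
at finite times, $\Lambda$ is a.s.\ invariant under time shifts. If
$\sigma_n\uparrow\infty$ are a.s.\ finite stopping times, the strong Markov
property and martingale convergence therefore give
\begin{equation}\label{e:levy}
  v(X_{\sigma_n})=\tP_x(\Lambda\mid\MM_{\sigma_n})\to\I_\Lambda
  \qquad\tP_x\text{-a.s.}
\end{equation}
In the same way $u(X_n)\to\I_\Lambda$ $\Pp_x$-a.s. Moreover $u(y)=\E_yu(X_t)$,
so
\[
  |u(y)-u(0)|\le\int_{\R^d}\big|p_1(z-t^{-1/\alpha}y)-p_1(z)\big|\,dz\to0
  \qquad\text{as }t\to\infty.
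\]
Thus $u$ is constant, and the constant is $0$ or $1$. If $u\equiv1$, then
$\tP_x\perp\Pp_x$ by Theorem~\ref{t:1}(a). Suppose that $u\equiv0$. By
Theorem~\ref{t:1}(b), $\Pp_y\ll\tP_y$ for all $y$, and it remains to prove that
$\tP_x(\Lambda)=0$.

We first show that $H:=\{v\le1/2\}$ is large. From \eqref{e:levy},
$\Pp_y\ll\tP_y$ and $\Pp_y(\Lambda)=0$ we obtain
\begin{equation}\label{e:vzero}
  v(X_n)\to0\qquad\Pp_y\text{-a.s.\ for every }y.
\end{equation}
Hence $\Pp_0(X_n\notin H)\to0$. As $p_n\ge cn^{-d/\alpha}$ on the ball
$B(0,n^{1/\alpha})$, the volume of $B(0,R)\setminus H$ is $o(R^d)$. So there is
$R_0\ge1$ such that $H$ fills at least half of the annulus $\{2R<|z|<3R\}$ for
every $R\ge R_0$. Given $y$, take $R=R_0\jb y$. Then $1<|y-z|<4R$ for all $z$ in
this annulus, and consequently
\begin{equation}\label{e:rate}
  Nf\ge cV\qquad\text{for}\quad f(y,z):=\I_{\{|y-z|>1\}}\I_H(z).
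\end{equation}

Now let $\sigma_n$ be the time of the $n$th jump of size greater than $1$. These
times are $\tP_x$-a.s.\ finite by Lemma~\ref{l:bc}, and they increase to
infinity. By \eqref{e:levy}, on $\Lambda$ only finitely many of these jumps land
in $H$, that is, $A_\infty(f)<\infty$. Lemma~\ref{l:bc} and \eqref{e:rate} then
give $J_\infty<\infty$ $\tP_x$-a.s.\ on $\Lambda$. By Proposition~\ref{p:div},
$\tP_x(\Lambda)=0$.

\medskip\noindent
(b) By Theorem~\ref{t:1}(b), $A_\infty(F^2)<\infty$ $\Pp_x$-a.s. As $F$ is
bounded and satisfies \eqref{e:fuchs}, we may use \eqref{e:scale} with
$b=2\beta$ to get $N(F^2)\le CV$. Theorem~\ref{t:1}(c) and
Proposition~\ref{p:mean} now give
\[
  \sup_{y\in\R^d}\entropy(\Pp_y;\tP_y)
  \le C\sup_{y\in\R^d}\E_yA_\infty(F^2)<\infty.\qedhere
\]
\end{proof}

\begin{remark}
Section~\ref{sec-4} serves only to keep the proof independent of heat kernel
theory. Song \cite{S} proved that the transition density of the transform is
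comparable to that of $X$, and the proof in \cite{SV} relies on this. If it is
granted, part (a) ends at \eqref{e:vzero}, because
$v(x)=\tE_xv(X_n)\le C\,\E_xv(X_n)\to0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:3}]
For $n\ge1$ let $R_n:=2^{nd/(\alpha-2\gamma)}$, choose $x_n$ with $|x_n|=R_n$,
and let $B_n$ be the open ball with centre $x_n$ and radius $2^{-n}R_n$. These
balls are disjoint, since $R_{n+1}>2R_n$. Call their union $U$. Define $F(y,z)$
as the right-hand side of \eqref{e:slow} if $|y-z|\le1$ and at least one of
$y,z$ lies in $U$, and as zero otherwise. Since $2\beta>\alpha$, the function
$N(F^2)$ is bounded, and so $F\in I_2(X)$.

Fix $x$. For large $n$ and $y\in B_n$ we have $R_n/4\le|x-y|\le2R_n$ and
$N(F^2)(y)\ge cR_n^{-2\gamma}$. Hence
\[
  \int_{B_n}G(x-y)\,N(F^2)(y)\,dy
  \ge cR_n^{\alpha-d}R_n^{-2\gamma}(2^{-n}R_n)^d=c,
\]
and $\E_xQ_\infty=\infty$ by \eqref{e:green}.

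On the other hand, $G$ is excessive, so $|X_t-x_n|^{\alpha-d}$ is a non-negative
supermartingale. For large $n$ the maximal inequality gives
\[
  \Pp_x(X\text{ visits }B_n)
  \le\Big(\frac{2^{-n}R_n}{|x-x_n|}\Big)^{d-\alpha}\le2^{(2-n)(d-\alpha)}.
\]
By the Borel--Cantelli lemma, $X$ visits only finitely many of the balls. As
$|X_t|\to\infty$, both $X_t$ and $X_{t-}$ eventually stay in the closed set
$U^c$. Thus $Q_\infty<\infty$ $\Pp_x$-a.s., and parts (b) and (c) of
Theorem~\ref{t:1} give $\Pp_x\ll\tP_x$ and $\entropy(\Pp_x;\tP_x)=\infty$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BDK} S.~Baguley, L.~D\"oring, A.~E.~Kyprianou: General path integrals
and stable SDEs. arXiv:2012.07406.

\bibitem{BL} R.~F.~Bass, D.~A.~Levin: Harnack inequalities for jump processes.
\emph{Potential Anal.} \textbf{17} (2002) 375--388.

\bibitem{Ba} C.~J.~K.~Batty: Asymptotic stability of Schr\"odinger semigroups:
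path integral methods. \emph{Math. Ann.} \textbf{292} (1992) 457--492.

\bibitem{BP} I.~Ben-Ari, R.~G.~Pinsky: Absolute continuity/singularity and
relative entropy properties for probability measures induced by diffusions on
infinite time intervals. \emph{Stochastic Process. Appl.} \textbf{115} (2005)
179--206.

\bibitem{Be} J.~Bertoin: \emph{L\'evy Processes}. Cambridge University Press,
1996.

\bibitem{CS} Z.-Q.~Chen, R.~Song: Drift transforms and Green function estimates
for discontinuous processes. \emph{J. Funct. Anal.} \textbf{201} (2003)
262--281.

\bibitem{D} R.~Durrett: \emph{Probability: Theory and Examples}, 5th ed.
Cambridge University Press, 2019.

\bibitem{EH} T.~van Erven, P.~Harremo\"es: R\'enyi divergence and
Kullback--Leibler divergence. \emph{IEEE Trans. Inform. Theory} \textbf{60}
(2014) 3797--3820.

\bibitem{GHM} A.~Grigor'yan, X.~Huang, J.~Masamune: On stochastic completeness
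of jump processes. \emph{Math. Z.} \textbf{271} (2012) 1211--1239.

\bibitem{JS} J.~Jacod, A.~N.~Shiryaev: \emph{Limit Theorems for Stochastic
Processes}, 2nd ed. Springer, 2003.

\bibitem{KLS} Yu.~M.~Kabanov, R.~Sh.~Liptser, A.~N.~Shiryaev: Absolute
continuity and singularity of locally absolutely continuous probability
distributions.~I. \emph{Math. USSR-Sb.} \textbf{35} (1979) 631--680.

\bibitem{KS} M.~Kolb, M.~Savov: A characterization of the finiteness of
perpetual integrals of L\'evy processes. arXiv:1903.03792.

\bibitem{LZ} T.~J.~Lyons, W.~Zheng: A crossing estimate for the canonical
process on a Dirichlet space and a tightness result. \emph{Ast\'erisque}
\textbf{157--158} (1988) 249--271.

\bibitem{MU} J.~Masamune, T.~Uemura: Conservation property of symmetric jump
processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{47} (2011)
650--662.

\bibitem{Sa} K.~Sato: \emph{L\'evy Processes and Infinitely Divisible
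Distributions}. Cambridge University Press, 1999.

\bibitem{SV} R.~L.~Schilling, Z.~Vondra\v{c}ek: Absolute continuity and
singularity of probability measures induced by a purely discontinuous Girsanov
transform of a stable process. arXiv:1403.7364.

\bibitem{S} R.~Song: Estimates on the transition densities of Girsanov
transforms of symmetric stable processes. \emph{J. Theoret. Probab.}
\textbf{19} (2006) 487--507.

\bibitem{T} M.~Takeda: On a martingale method for symmetric diffusion processes
and its applications. \emph{Osaka J. Math.} \textbf{26} (1989) 605--623.

\bibitem{VW} Z.~Vondra\v{c}ek, V.~Wagner: On purely discontinuous additive
functionals of subordinate Brownian motions. arXiv:1612.08045.

\end{thebibliography}

\end{document}
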